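\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\eps}{\epsilon}
\renewcommand{\hat}{\widehat}

\title{Noise Sensitivity of Boolean Functions\\ From a Fourth Moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Benjamini, Kalai and Schramm proved that a sequence of events in the discrete
cube is noise sensitive whenever the sum of the squares of the influences
tends to zero. We give a proof which takes about a page. Besides Parseval's
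identity, it uses the Cauchy--Schwarz inequality and the fourth moment of a
sum of independent random signs. It needs neither hypercontractivity nor a
reduction to monotone events.

The proof attaches numbers $L_1,L_2,\dots$ to an event, in such a way that
$L_k$ dominates the Fourier weight on level $k$, $L_1$ is at most the sum of
the squared influences, and $L_{k+1}\le\sqrt{3L_k}$. Using an exponential
moment instead of the fourth, we also recover quantitative forms of the
theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Noise sensitivity}

Let $x$ be a uniform random point of $\Omega_n=\{-1,1\}^n$, and let
$\eps\in(0,1)$. Reverse each bit of $x$ with probability $\eps$,
independently, and call the outcome $N_\eps(x)$. For $f:\Omega_n\to\R$, the
best prediction of $f(N_\eps(x))$ from $x$ is
$$
Q_\eps f(x)=\E\bigl[f(N_\eps(x))\mid x\bigr].
$$
We identify an event $\A\subset\Omega_n$ with its indicator $\chi_\A$.
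Following Benjamini, Kalai and Schramm~\cite{BKS}, define the
{\bf sensitivity gauge}
$$
\phi(\A,\eps)=\inf\Bigl\{\delta>0:\
\P\bigl[\,|Q_\eps\chi_\A-\P[\A]|>\delta\,\bigr]<\delta\Bigr\},
$$
and call a sequence $\A_m\subset\Omega_{n_m}$
{\bf asymptotically noise sensitive} if $\phi(\A_m,\eps)\to0$ for every
$\eps\in(0,1/2)$.

For the event $\{x_1=1\}$, the prediction differs from $1/2$ by
$|1-2\eps|/2$, however large $n$ is. For the event $\{x_1x_2\cdots x_n=1\}$
it differs by $|1-2\eps|^n/2$. So the second example is noise sensitive and
the first is not.

The motivating example comes from percolation. Assign a bit $x_e$ to each
edge $e$ of $\Z^2$ in the rectangle $[0,m+1]\times[0,m]$, and call $e$ open
if $x_e=1$. Let $\C_m$ be the event that an open path connects the left side
to the right side.

\begin{thm}[{\cite[Theorem 1.2]{BKS}}]\label{t.perc}
The sequence $\C_m$ is asymptotically noise sensitive.
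\end{thm}

Behind this statement is a criterion for arbitrary events, which is our
subject.

\subsection{Influences of variables}

Let $\sigma_i$ be the map which reverses the $i$-th bit. The {\bf influence}
of this bit on $f$, and the sum of the squared influences, are
$$
I_i(f)=\|f-f\circ\sigma_i\|_1,\qquad H(f)=\sum_{i=1}^n I_i(f)^2 .
$$
All norms refer to the uniform probability measure. Here is the main theorem
of \cite{BKS}, with an explicit choice of the function $\Phi$ whose existence
is asserted there.

\begin{thm}[{\cite[Theorem 1.3]{BKS}}]\label{main}
Every sequence of events $\A_m\subset\Omega_{n_m}$ with $H(\A_m)\to0$ is
asymptotically noise sensitive.

More precisely, $\phi(\A,\eps)\le\Phi\bigl(H(\A),\eps\bigr)$ for all $n$,
all $\A\subset\Omega_n$ and all $\eps\in(0,1)$, where
$$
\Phi(t,\eps)=\Bigl(3\sum_{k\ge1}(1-2\eps)^{2k}\,t^{\,2^{1-k}}\Bigr)^{1/3}
$$
is continuous on $[0,\infty)\times(0,1)$ and satisfies $\Phi(0,\eps)=0$.
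\end{thm}

The purpose of this note is to give an elementary proof of
Theorem~\ref{main}.

\subsection{Fourier--Walsh expansion and rates of decay}

The functions $u_S=\prod_{j\in S}x_j$, where $S\subset[n]=\{1,\dots,n\}$,
form an orthonormal basis. Set
$$
\hat f(S)=\E[fu_S],\qquad W_k(f)=\sum_{|S|=k}\hat f(S)^2 .
$$
Theorem~\ref{main} amounts to saying that each $W_k$ is small when $H$ is
small. With a little more work, the method also gives the following two
estimates.

\begin{thm}\label{t.level}
If $\|f\|_2\le1$ and $0<H(f)\le1$, then for every $k\ge1$
$$
W_k(f)\le H(f)\Bigl(2\log\frac{e}{H(f)}\Bigr)^{k-1}.
$$
\end{thm}

\begin{thm}\label{t.pow}
If $\|f\|_2\le1$ and $\eps\in(0,1/2]$, then $\var(Q_\eps f)\le H(f)^{\eps}$.
\end{thm}

Both are known, up to the constants. For monotone events and $H\le1/e$, the
first is Theorem~2.6 of \cite{BKS}, on which the original proof rests. Its
case $k=2$ is due to Talagrand~\cite{T}, and Keller and Kindler~\cite{KK}
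obtain a better dependence on $k$. The second is the main estimate of
\cite{KK}, and it implies Theorem~1.5 of \cite{BKS}.

\subsection{Some related work}

The proof in \cite{BKS} first makes the event monotone by shifting. It then
extends Talagrand's argument to all levels by means of the hypercontractive
inequality of Bonami and Beckner~\cite{Bo,Be}. Remark~2.8 there asks whether
something more direct is possible. Simpler proofs were found by Keller and
Kindler~\cite{KK} and by Bouyrie~\cite{Bou}; see \cite{AHT,CLWW} for recent
variants. All of these use hypercontractivity. Eldan and Gross~\cite{EG}
bypass it with stochastic calculus and a differential inequality, starting
from level inequalities of Talagrand's type.

The shortest earlier proof we know, and the closest to ours, is due to van
Handel. It is recorded in \cite[Lemma~11]{Ro}, and we follow the account in
\cite[Section~2]{IZ}. Let $d_1,\dots,d_n$ be the increments of the martingale
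obtained from $f$ by revealing the bits one at a time. With $\rho=1-2\eps$
and $\theta=(1-\rho^2)/(1+\rho^2)$,
$$
\var(Q_\eps f)=\sum_i\|Q_\eps d_i\|_2^2
\le\sum_i\|d_i\|_{1+\rho^2}^2\le H(f)^\theta\var(f)^{1-\theta}.
$$
The exponent is better than that of Theorem~\ref{t.pow}, by a factor of about
two for small $\eps$. But the difficulty now sits in the first inequality,
which is the Bonami--Beckner theorem. That theorem controls polynomials of
all degrees, and has to be established separately, usually from a two-point
inequality by induction on the dimension.

We keep van Handel's martingale increments, whose use in the study of
influences goes back at least to Falik and Samorodnitsky~\cite{FS}, and
dispense with the Bonami--Beckner theorem. The idea is to take the increments
of the increments, and so on. Each round raises the Fourier level by one, and
requires only the fourth moment of a \emph{linear} form.

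The estimate used in one round is a variant of the level-one inequality of
Talagrand~\cite{T} and Chang~\cite{C}. We prove it in the classical way, by
testing against a linear form, except that the signs in the form may depend
on the past. For nonnegative functions, estimates of this kind also follow
from Pinsker's inequality and the chain rule for entropy, in the manner of
\cite{M,IMR}. What we believe to be new is that such an estimate can be
iterated, and that this alone proves Theorem~\ref{main}.

\subsection{The structure of this paper}

Section~\ref{s.noise} contains the entire proof of Theorem~\ref{main}, and
depends on nothing beyond the definitions above. The later sections are
complements. Theorems~\ref{t.level} and~\ref{t.pow} are proved in
Section~\ref{s.rates}, and Theorem~\ref{t.perc} is deduced in
Section~\ref{s.perc}.

\section{Sensitivity to noise}\label{s.noise}

For $f:\Omega_n\to\R$ and nonempty $S\subset[n]$, set
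$$
D_Sf=\E\bigl[u_Sf\mid x_j:\ j<\min S\bigr].
$$
We abbreviate $D_{\{i\}}$ to $D_i$. Thus
$D_if=\E[x_if\mid x_1,\dots,x_{i-1}]$, and $x_iD_if$ is the $i$-th martingale
increment of $f$.

\begin{lemma}\label{l.key}
Every $h:\Omega_n\to\R$ satisfies
$$
\sum_{i=1}^n\|D_ih\|_1^2\le\sqrt3\,\|h\|_1\|h\|_2 .
$$
\end{lemma}

\begin{proof}
Let $\xi_i=x_i$ where $D_ih\ge0$, and $\xi_i=-x_i$ elsewhere. The choice of
sign depends only on $x_1,\dots,x_{i-1}$. Hence $\xi_1,\dots,\xi_n$ are
independent uniform signs, and $\E[h\xi_i]=\|D_ih\|_1=:c_i$. Put
$Z=\sum_ic_i\xi_i$ and $v=\sum_ic_i^2$. Then
$$
\E[hZ]=v,\qquad \E Z^4=3v^2-2\sum_ic_i^4\le3v^2 .
$$
Two applications of Cauchy--Schwarz give
$$
v^2=\E[hZ]^2\le\|h\|_1\,\E\bigl[|h|Z^2\bigr]
\le\|h\|_1\|h\|_2\sqrt{\E Z^4}\le\sqrt3\,v\,\|h\|_1\|h\|_2 .
\qedhere
$$
\end{proof}

\begin{lemma}\label{l.three}
Let $\|f\|_2\le1$, and set $L_k=\sum_{|S|=k}\|D_Sf\|_1^2$ for $k\ge1$. Then
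$$
W_k(f)\le L_k,\qquad L_1\le H(f),\qquad L_{k+1}\le\sqrt{3L_k}.
$$
\end{lemma}

\begin{proof}
The first inequality holds because $\hat f(S)=\E D_Sf$. The second holds
because $2D_if=\E\bigl[x_i(f-f\circ\sigma_i)\mid x_1,\dots,x_{i-1}\bigr]$,
so that $\|D_if\|_1\le I_i(f)$.

For the third, expand $f$ in the definition of $D_Sf$ to get
\begin{equation}\label{e.expand}
D_Sf=\sum_{R\subset[\min S-1]}\hat f(R\cup S)\,u_R .
\end{equation}
A set $T$ with $|T|\ge k$ arises as such a union $R\cup S$ with $|S|=k$
exactly once, namely when $S$ consists of its $k$ largest elements. By
Parseval,
\begin{equation}\label{e.l2}
\sum_{|S|=k}\|D_Sf\|_2^2=\sum_{|T|\ge k}\hat f(T)^2\le1 .
\end{equation}
For $i<\min S$, the tower property gives $D_{S\cup\{i\}}f=D_iD_Sf$. Therefore
\begin{equation}\label{e.rec}
L_{k+1}=\sum_{|S|=k}\ \sum_{i<\min S}\|D_iD_Sf\|_1^2 .
\end{equation}
By Lemma~\ref{l.key}, Cauchy--Schwarz and~\eqref{e.l2},
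$$
L_{k+1}\le\sqrt3\sum_{|S|=k}\|D_Sf\|_1\|D_Sf\|_2\le\sqrt{3L_k}.
\qedhere
$$
\end{proof}

\begin{proof}[Proof of \ref{main}]
Let $f=\chi_\A$. Lemma~\ref{l.three} gives $W_k(f)\le L_k\le3H(f)^{2^{1-k}}$,
by induction on $k$. Since the bits are reversed independently,
$Q_\eps u_S=(1-2\eps)^{|S|}u_S$, and so
\begin{equation}\label{e.var}
\var(Q_\eps f)=\sum_{k\ge1}(1-2\eps)^{2k}\,W_k(f).
\end{equation}
Hence $\var(Q_\eps f)\le\Phi(H(f),\eps)^3$. If $\delta>\Phi(H(f),\eps)$, then
Chebyshev's inequality yields
$\P\bigl[|Q_\eps f-\E f|>\delta\bigr]\le\var(Q_\eps f)/\delta^2<\delta$.
This proves $\phi(\A,\eps)\le\Phi(H(\A),\eps)$. Finally,
$t^{2^{1-k}}\le\max\{1,t\}$, so the series defining $\Phi$ converges locally
uniformly. Thus $\Phi$ is continuous, and it vanishes at $t=0$.
\end{proof}

\begin{rem}
Ordering the variables is what makes~\eqref{e.l2} true. With ordinary
discrete derivatives in place of $D_S$, each $T$ would be counted
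$\binom{|T|}{k}$ times, and there would be no bound independent of $n$.
\end{rem}

\section{Rates of decay}\label{s.rates}

Throughout this section $\|f\|_2\le1$ and $H=H(f)$. We first sharpen
Lemma~\ref{l.key} by using the exponential moment of $Z$.

\begin{lemma}\label{l.log}
For every $h:\Omega_n\to\R$ and every $\lambda\in(0,1]$,
$$
W_1(h)\le\sum_{i=1}^n\|D_ih\|_1^2
\le2\log(1/\lambda)\,\|h\|_1^2+2\lambda\|h\|_2^2 .
$$
\end{lemma}

\begin{proof}
The first inequality follows from $\hat h(\{i\})=\E D_ih$. For the second we
may assume $\|h\|_1=1$. Take $Z$ and $v$ from the proof of
Lemma~\ref{l.key}. Then $\E e^{|Z|}\le2\prod_i\cosh c_i\le2e^{v/2}$ and
$v\le\E|hZ|$. Jensen's inequality for the probability measure $|h|\,d\P$,
followed by Cauchy--Schwarz, gives
$$
e^{v}\le\E\bigl[|h|e^{|Z|/2}\bigr]^2\le\|h\|_2^2\,\E e^{|Z|}
\le2\|h\|_2^2\,e^{v/2}.
$$
So $v\le2\log(2\|h\|_2^2)$. It remains to note that
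$\log(2y)\le\log(1/\lambda)+\lambda y$ for $y>0$, since
$\log(\lambda y)\le\lambda y-1$.
\end{proof}

\begin{proof}[Proof of \ref{t.level}]
Set $b=2\log(e/H)\ge2$. Applying Lemma~\ref{l.log} with $\lambda=H$
in~\eqref{e.rec}, and using~\eqref{e.l2}, we get $L_{k+1}\le(b-2)L_k+2H$.
Since $L_1\le H$, induction gives $W_k(f)\le L_k\le Hb^{k-1}$.
\end{proof}

For Theorem~\ref{t.pow} we replace the recursion by a differential
inequality. This device is borrowed from Eldan and Gross~\cite{EG}. We
implement it with random restrictions, in the spirit of \cite{KKKMS}.

\begin{proof}[Proof of \ref{t.pow}]
We may assume that $f$ is not constant and that $H\le1$. Let
$$
g_i=|D_if|,\qquad w(S)=\sum_i\hat g_i(S)^2,\qquad
G(t)=\sum_{S\subset[n]}t^{|S|}w(S).
$$
Then $G$ is nondecreasing on $[0,1]$, with $0<G(0)=L_1\le H$, and $G(1)\le1$
by~\eqref{e.l2}. Fix $t\in(0,1)$, and let $J\subset[n]$ contain each index
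with probability $t$, independently. For any $h$, the average over $J$ of
$\|\E[h\mid x_J]\|_2^2$ is $\sum_St^{|S|}\hat h(S)^2$. This average cannot
decrease when $h$ is replaced by $|h|$. Taking $h=D_if$, summing over $i$ and
using~\eqref{e.expand}, we obtain
\begin{equation}\label{e.comp}
\sum_{k\ge1}t^{k-1}W_k(f)\le G(t).
\end{equation}

Now freeze $J$ and $x_J$, and regard $g_i$ as a function of the remaining
bits. Its Fourier coefficient at $T\subset[n]\setminus J$ is
$\sum_{R\subset J}\hat g_i(R\cup T)u_R(x_J)$. Its $L^1$ norm is its
coefficient at $T=\emptyset$, because $g_i\ge0$. Apply Lemma~\ref{l.log} to
this function with $\lambda=G(t)$, average over $x_J$, and sum over $i$. The
result is
$$
\sum_{S:\,|S\setminus J|=1}w(S)
\le2\log\frac1{G(t)}\sum_{S\subset J}w(S)+2G(t).
$$
The events $|S\setminus J|=1$ and $S\subset J$ have probabilities
$(1-t)|S|t^{|S|-1}$ and $t^{|S|}$. Averaging over $J$ therefore gives
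$$
(1-t)\,G'(t)\le2G(t)\log\frac e{G(t)} .
$$
This says that $(1-t)^{-2}\log\bigl(e/G(t)\bigr)$ is nondecreasing. Comparing
$t=1/4$ with $t=0$, we find $\log\bigl(e/G(1/4)\bigr)\ge\frac12\log(1/H)$,
that is, $G(1/4)\le e\sqrt H$. By~\eqref{e.comp},
$\sum_{k\ge1}4^{-k}W_k(f)\le\sqrt H$.

Finally, $(1-2\eps)^2\le e^{-4\eps}\le4^{-2\eps}$ and $\sum_kW_k(f)\le1$.
Hence \eqref{e.var} and H\"older's inequality give
$$
\var(Q_\eps f)\le\sum_{k\ge1}(4^{-k})^{2\eps}\,W_k(f)
\le\Bigl(\sum_{k\ge1}4^{-k}W_k(f)\Bigr)^{2\eps}\le H^\eps .
\qedhere
$$
\end{proof}

\section{An application to percolation}\label{s.perc}

For completeness we check that $H(\C_m)\to0$. The argument is not new. The
exploration is that of \cite{BKS}, and the estimate is the level-one case of
the revealment inequality of Schramm and Steif~\cite{SS}. We use one
consequence of the Russo--Seymour--Welsh theorem (see~\cite{G}): there are
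constants $C,a>0$ such that, in bond percolation on $\Z^2$ with parameter
$1/2$, a given vertex is joined by an open path to some vertex at distance at
least $r$ with probability at most $Cr^{-a}$, for every $r>0$.

\begin{proof}[Proof of \ref{t.perc}]
Let $f=\chi_{\C_m}$. Since $f$ is monotone, $I_e(f)=2\hat f(\{e\})$. Order
the edges. At each step, examine the first unexamined edge having an endpoint
which is on the left side, or is joined to it by examined open edges. Stop
when there is no such edge. Let $V$ be the set of examined edges, and put
$y_e=x_e\chi_{\{e\in V\}}$.

Reversing a bit outside $V$ changes neither $V$ nor $f$. Hence
$\hat f(\{e\})=\E[fy_e]$. For $e\ne e'$, the event that both are examined,
with $e$ after $e'$, does not depend on $x_e$. The same holds with the roles
exchanged, so $\E[y_ey_{e'}]=0$.

Let $K$ be the set of edges whose midpoint lies in the closed right half of
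the rectangle. If $e\in K$ is examined, then one of its endpoints is joined
by an open path to a vertex at distance at least $m/2$. Thus
$\E y_e^2\le\delta:=2C(m/2)^{-a}$, and Bessel's inequality gives
$\sum_{e\in K}\hat f(\{e\})^2\le\delta$. By reflection, the same bound holds
for the left half. Consequently $H(\C_m)\le8\delta\to0$, and
Theorem~\ref{main} applies.
\end{proof}

\end{document}
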